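# Almost Dedekind domains of prescribed SP-rank from a quadratic tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rago and Spirito that countable ordinals occur as SP-ranks of almost Dedekind domains integral over a given discrete valuation ring or Dedekind domain. We build a tower of quadratic extensions by the Chinese remainder theorem and label its primes by ordinals. The labels determine all the critical sets, for successor and limit ranks alike. The original statement is false for henselian discrete valuation rings, and we prove it for all others.

## 1. Introduction

A domain $A$, not a field, is *almost Dedekind* if $A_M$ is a discrete valuation ring (DVR) for every maximal ideal $M$. A maximal ideal is *critical* if it contains no nonzero finitely generated radical ideal. Following Spirito [S], put $\operatorname{Crit}^0(A)=\operatorname{Max}A$ and

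$$T_\delta=\bigcap_{M\in\operatorname{Crit}^\delta(A)}A_M,$$

$$\operatorname{Crit}^{\delta+1}(A)=\{M\in\operatorname{Max}A: MT_\delta\text{ is a critical maximal ideal of }T_\delta\}.$$

At a limit ordinal, take the intersection of the earlier sets. An empty intersection of localizations means the quotient field. The *SP-rank* of $A$ is the least $\delta$ with $\operatorname{Crit}^\delta(A)=\emptyset$. A Dedekind domain has SP-rank $1$.

### Previous results

Examples of SP-rank $2$ appear in [FHL, §3.4]. The main theorem of Rago and Spirito [RS1, Theorems 5.5(b), 5.7(b), 6.3] makes three assertions.

* Over every DVR $V$, each countable successor ordinal is the SP-rank of an almost Dedekind domain $A$ integral over $V$.
* If $V$ has finite residue field, then $\operatorname{Max}A$ can be taken countable.
* Over a Dedekind domain with a countably infinite set of maximal ideals, each nonzero countable ordinal is the SP-rank of an almost Dedekind integral extension.

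They also show that limit ordinals cannot occur over a DVR [RS1, Proposition 5.9]. In [RS2] they realize uncountable ranks by localizing monoid algebras, but that construction does not give integral extensions of a prescribed ring. To my knowledge, [RS1] contains the only previous argument for the three assertions.

### A necessary correction

The first two assertions are false when $V$ is henselian, for example when $V$ is the ring of $p$-adic integers. Indeed, let $A\supseteq V$ be almost Dedekind and integral over $V$. Each $A_M$ is an extension of the valuation ring $V$ to the quotient field of $A$. A henselian valuation has only one extension to an algebraic extension field. So $A$ is local, hence a DVR, and its SP-rank is $1$.

The cause is that [RS1, Theorem 2.1] quotes Krull's existence theorem [K] without a needed hypothesis; see [HRR, Theorem 2.3] for the full statement. The following theorem shows that henselian DVRs are the only exception. It contains every other case of the three assertions.

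**Theorem.** *Let $D$ be a Dedekind domain with quotient field $K\ne D$, and let $\alpha$ be a nonzero countable ordinal. Assume one of the following.*

* **(I)** *$\operatorname{Max}D$ is finite, $D$ is not a henselian DVR, and $\alpha$ is a successor.*
* **(II)** *$\operatorname{Max}D$ is countably infinite.*

*Then the integral closure $A$ of $D$ in some separable algebraic extension of $K$ is almost Dedekind of SP-rank $\alpha$. If the residue fields of $D$ at its maximal ideals are finite, then $\operatorname{Max}A$ can be taken countable.*

### What is new

The argument of [RS1] realizes weighted trees by Krull's theorem, defines an SP-rank for trees, and proves that it agrees with the rank for rings. It then builds trees by transfinite recursion, using a rank formula for a grafting operation. Limit ranks need a further construction and the theory of Jaffard families.

Here all of this is replaced by three rules for the primes of a quadratic tower. Each prime under our control carries an ordinal label, and ramification is paid for by lowering the label. Since ordinals cannot decrease forever, the union is almost Dedekind. One induction then identifies $\operatorname{Crit}^\delta(A)$ with the set of maximal ideals whose eventual label is at least $\delta$. Some prime ramifies at every step, so Eisenstein's criterion supplies the irreducibility that is missing in [RS1]. Section 4 shows that the countability assumption in (II) can also be dropped.

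Several ideas are borrowed. Towers of Dedekind domains are a classical source of almost Dedekind domains [G, §42], and Lemma 1 is an elementary case of Krull's theorem. From [RS1] I take the use of ramified side branches to make an ideal critical, and the device of bringing in the primes of $D$ one at a time. Ordinals that decrease along the edges of a graph also appear in [RS2].

## 2. Preliminaries

"Prime" means nonzero prime ideal. We use three textbook facts.

**(F1)** The integral closure of a Dedekind domain in a separable extension of finite degree $d$ is Dedekind. Above each prime one has $\sum e_if_i=d$, and only finitely many primes ramify [N, Chapter I, §8].

**(F2)** The valuation of a non-henselian DVR has at least two extensions to some finite separable extension field [EP, §4.1].

**(F3)** Let $A$ be almost Dedekind, and let $T$ be a ring between $A$ and its quotient field. The primes of $T$ are the ideals $MT$ with $M\in\operatorname{Max}A$ and $MT\neq T$. For these, $T_{MT}=A_M$ [G, Theorem 26.1].

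**Lemma 1.** *Let $R$ be a Dedekind domain. For each of finitely many primes $P$, prescribe "ramified", "split" or "inert", the last only if $R/P$ is finite. If at least one prime is to be ramified, then some separable quadratic extension of the quotient field has the prescribed behaviour.*

*Proof.* By the Chinese remainder theorem, choose $f=X^2+aX+b\in R[X]$ such that:

* $a,b\in P\setminus P^2$ if $P$ is to be ramified;
* $f\equiv X(X-1)\pmod P$ if $P$ is to be split;
* $f$ is irreducible modulo $P$ if $P$ is to be inert.

Then $f$ is irreducible by Eisenstein's criterion, and separable because $a\ne0$. Adjoin a root $\theta$.

In the first case $f$ is Eisenstein at $P$, so $P$ ramifies. In the second, $R[\theta]=R[X]/(f)$ has two primes over $P$. In the third, it has a prime of residue degree $2$ over $P$. By lying over and $\sum e_if_i=2$, the prime $P$ is respectively split or inert in the integral closure. ∎

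## 3. Proof of the theorem

For $\alpha=1$ take $A=D$. Assume from now on that $\alpha\ge2$. In case (I), write $\alpha=\beta+1$. By (F2), after replacing $D$ by its integral closure in a finite separable extension, we may assume that $D$ has at least two primes. Finite residue fields remain finite under this replacement.

### The tower

Let $\delta_0,\delta_1,\dots$ list the ordinals below $\beta$ in case (I), and the ordinals below $\alpha$ in case (II), with each ordinal appearing infinitely often.

We construct Dedekind domains $D=D_0\subset D_1\subset\cdots$, each the integral closure of the previous one in a separable quadratic extension. The *children* of a prime of $D_n$ are the primes of $D_{n+1}$ above it. Finitely many primes $P$ of each $D_n$ receive a *label* $\ell(P)<\alpha$, and each of these is either *marked* or *unmarked*.

The initial labels are as follows.

* In case (I), one prime of $D_0$ is unmarked with label $\beta$. The others are marked with label $0$.
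* In case (II), list the primes of $D$ without repetition as $\mathfrak p_0,\mathfrak p_1,\dots$. Once $D_n$ is built, its primes above $\mathfrak p_n$ are marked with label $\delta_n$.

Choose $D_{n+1}$, and label the children, so that each labelled prime $P$ of $D_n$ obeys these rules.

> **(R1)** If $P$ is marked, it ramifies. Its child is unmarked with label $\ell(P)$.
>
> **(R2)** If $P$ is unmarked and $\ell(P)>\delta_n$, it splits. One child is unmarked with label $\ell(P)$. The other is marked with label $\delta_n$.
>
> **(R3)** If $P$ is unmarked and $\ell(P)\le\delta_n$, it is split or inert. Its children are unmarked with label $\ell(P)$.

In (R3) we may always choose "split", and we may choose "inert" if $D_n/P$ is finite.

Lemma 1 provides $D_{n+1}$ because every $D_n$ has a marked prime. In case (II) this is clear. In case (I) it holds for $D_0$. Moreover, an unmarked prime with label $\beta$ persists at every level, and by (R2) it always has a marked child.

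The rules have two immediate consequences.

**(a)** Labels never increase from parent to child, and each labelled prime has a child with the same label.

**(b)** A child of a labelled prime is marked exactly when its label is smaller than its parent's.

### The union is almost Dedekind

Let $A=\bigcup_nD_n$. This is the integral closure of $D$ in the union of the quotient fields. For $M\in\operatorname{Max}A$ put $M_n=M\cap D_n$. Then $M_{n+1}$ is a child of $M_n$. Conversely, the union of any infinite chain of successive children is a maximal ideal of $A$.

The prime $M_n$ is labelled for all large $n$. By (a), these labels form a non-increasing sequence of ordinals, so they have an eventual value $h(M)<\alpha$. Call $n$ *stable for $M$* if $M_n$ is unmarked with label $h(M)$. By (a) and (b), stable indices exist, and every index after a stable one is stable.

Let $n$ be stable for $M$. Unmarked primes do not ramify in the next step, so a uniformizer $\pi$ of $(D_n)_{M_n}$ is a uniformizer of $(D_m)_{M_m}$ for all $m\ge n$. Hence every nonzero element of $A_M=\bigcup_{m\ge n}(D_m)_{M_m}$ is a unit times a power of $\pi$. Thus $A_M$ is a DVR, $A$ is almost Dedekind, and

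$$M_nA_M=MA_M\quad\text{whenever $n$ is stable for $M$.}\tag{1}$$

By repeatedly choosing a child with the same label, we also see that

$$\text{every labelled prime $P$ lies in some $N\in\operatorname{Max}A$ with $h(N)=\ell(P)$.}\tag{2}$$

### The critical sets

Put $Y_\delta=\{M\in\operatorname{Max}A:h(M)\ge\delta\}$.

**Lemma 2.** *$\operatorname{Crit}^\delta(A)=Y_\delta$ for every ordinal $\delta$.*

*Proof.* We use induction on $\delta$. The zero and limit steps are immediate. Assume the claim for $\delta$, and write $T=T_\delta=\bigcap_{N\in Y_\delta}A_N$.

Let $M\in\operatorname{Max}A$, and let $n$ be stable for $M$. A maximal ideal $N\supseteq M_n$ has $N_n=M_n$, so $h(N)\le h(M)$. If equality holds, then $n$ is also stable for $N$.

*Case 1: $h(M)<\delta$.* For each $N\in Y_\delta$ there is an $x\in M_n\setminus N$. The inverse of $M_n$ as a fractional ideal of $D_n$ then satisfies $M_n^{-1}\subseteq x^{-1}D_n\subseteq A_N$. Hence $M_n^{-1}\subseteq T$, and $1\in M_nM_n^{-1}\subseteq MT$. So $MT=T$.

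By this case and (F3), the primes of $T$ are exactly the ideals $NT$ with $N\in Y_\delta$, and $T_{NT}=A_N$.

*Case 2: $h(M)=\delta$.* Let $N\in Y_\delta$. If $N\not\supseteq M_n$, then $M_nA_N=A_N$. Otherwise $h(N)=\delta$ and $n$ is stable for $N$, so $M_nA_N=NA_N$ by (1). Thus $M_nT$ is locally radical, hence radical. It is nonzero, finitely generated and contained in $MT$. So $MT$ is not critical.

*Case 3: $h(M)>\delta$.* Then $\delta$ appears infinitely often among $\delta_0,\delta_1,\dots$. Let $I$ be a nonzero finitely generated ideal of $T$ contained in $MT=\bigcup_mM_mT$. After increasing $n$, we may assume that $I\subseteq M_nT$ and $\delta_n=\delta$.

By (R2), $M_n$ has a marked child $Q$ with label $\delta$. By (2), $Q$ lies in a maximal ideal $N$ with $h(N)=\delta$. By (R1), $QD_{n+2}=N_{n+2}^2$. Therefore

$$I\subseteq M_nT\subseteq QT\subseteq (NT)^2 .$$

Localizing at $NT$ shows that $I$ is not radical. So $MT$ is critical.

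The three cases give $\operatorname{Crit}^{\delta+1}(A)=Y_{\delta+1}$. ∎

### Conclusion

All values of $h$ are below $\alpha$. By (2), $h$ takes the value $\beta$ in case (I), and every value below $\alpha$ in case (II). So $Y_\delta\neq\emptyset$ exactly when $\delta<\alpha$. By Lemma 2, $A$ has SP-rank $\alpha$.

If the residue fields of $D$ are finite, so are those of each $D_n$, and we always choose "inert" in (R3). Each labelled prime then has exactly one child with the same label. Hence $M$ is determined by $M_n$ for any stable $n$. There are only countably many labelled primes, so $\operatorname{Max}A$ is countable. This proves the theorem. ∎

## 4. Two complements

**Proposition 3.** *If $D$ is any Dedekind domain with infinitely many maximal ideals, then every nonzero countable ordinal is the SP-rank of an almost Dedekind domain integral over $D$.*

*Proof.* We change only the initial labels in case (II). Once $D_n$ is built, choose a nonempty finite set $E_n\subseteq\operatorname{Max}D$, disjoint from $E_0,\dots,E_{n-1}$, such that $E_0\cup\dots\cup E_n$ contains every prime of $D$ that ramifies in $D_n$. This is possible by (F1). Mark the primes of $D_n$ above $E_n$ and give them label $\delta_n$.

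Suppose $M\in\operatorname{Max}A$ lies over a prime of $D$ that belongs to no $E_n$. That prime is unramified throughout the tower, so $A_M$ is a DVR and $M_nA_M=MA_M$ for all $n$. Put $h(M)=0$ and call every $n$ stable for $M$. Every maximal ideal containing $M_n$ is of the same kind. Statements (1) and (2), the proof of Lemma 2, and the computation of the rank now apply unchanged. ∎

The *inverse topology* on $\operatorname{Max}A$ has as basic open sets the sets $\{N:N\supseteq I\}$ with $I$ finitely generated. Our rings exhibit the two topological behaviours described in [RS1, §7].

**Proposition 4.** *Let $\alpha\geq2$, and let $A$ be as in Section 3.*

1. *If "inert" is always chosen in (R3), then $\operatorname{Crit}^\delta(A)$ is the $\delta$-th Cantor–Bendixson derivative of $\operatorname{Max}A$, for every $\delta$.*
2. *In case (I), if "split" is always chosen, then $\operatorname{Max}A$ is a Cantor set.*

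*Proof.* Every finitely generated ideal inside $M$ lies in some $M_nA$. So the sets $U_n(M)=\{N:N_n=M_n\}$ form a decreasing neighbourhood basis at $M$.

In the inert version, $U_n(M)\cap Y_{h(M)}=\{M\}$ for stable $n$. If $\delta<h(M)$, Case 3 of Lemma 2 gives a point $N$ with $h(N)=\delta$ in every neighbourhood of $M$. So the derived set of $Y_\delta$ is $Y_{\delta+1}$, and the first claim follows by induction and Lemma 2.

In case (I), $\operatorname{Max}A$ is the inverse limit of the finite discrete spaces $\operatorname{Max}D_n$. It is therefore compact, metrizable and totally disconnected. In the split version, $M_n$ has two children for every stable $n$, so no point is isolated. A nonempty space with these properties is a Cantor set, by Brouwer's characterization. ∎
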